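\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\tho}{\textnormal{\th}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

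\begin{document}

\title{Global Stability of Melvin's Magnetic Universe under Axisymmetric Perturbations, and Mode Stability without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Melvin's magnetic universe, at any field strength, is nonlinearly stable as a solution of the Einstein--Maxwell equations under axisymmetric perturbations. The perturbed spacetimes are causally geodesically complete and return to the original solution at the rate $t^{-1+\delta}$. The classical stability results of Melvin and Thorne require the perturbation to be invariant along the axis as well. We also prove, with no symmetry assumption, that the linearized equations have no growing modes.
\end{abstract}

\tableofcontents

\section{Introduction}

An old question in general relativity is whether a bundle of magnetic field lines, held together only by its own gravity, can survive being disturbed. The Einstein--Maxwell equations
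\begin{equation}\label{em_eqn}
Ric_{\mu\nu}=2F_{\mu\alpha}F_\nu{}^\alpha-\tfrac12g_{\mu\nu}F_{\alpha\beta}F^{\alpha\beta},\qquad dF=d{*F}=0
\end{equation}
have a static solution of this kind, found by Bonnor \cite{Bo} and Melvin \cite{Me64}. It has become the standard model of a strong external magnetic field. Its response to perturbations that keep the full symmetry of the cylinder has been understood since 1965. This paper treats perturbations that break that symmetry.

\subsection{The stability problem}

Let $(\rho,\varphi)$ be polar coordinates in the $(x,y)$ plane and fix $b>0$. \textit{Melvin's universe} is $\R^4$ with
\begin{equation}\label{melvin_eqn}
\tilde g_0=\lambda^2(-dt^2+d\rho^2+dz^2)+\lambda^{-2}\rho^2d\varphi^2,\quad
\tilde F_0=2b\lambda^{-2}dx\wedge dy,\quad \lambda=1+b^2\rho^2.
\end{equation}
The field on the axis has strength $2b$. The spacetime is far from asymptotically flat. The circles around the axis shrink to zero length as $\rho\to\infty$, and every timelike geodesic is confined to a bounded range of $\rho$, as is every null geodesic with angular momentum \cite{MW}. Changing $b$ only rescales the solution, so there is no weak field regime.

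Melvin \cite{Me65} showed that (\ref{melvin_eqn}) is stable under small radial perturbations. Thorne \cite{Th} used his C-energy to argue that it is stable under arbitrarily large ones. Both assume invariance under $\pd_\varphi$ and under $\pd_z$, as does the later analysis \cite{TH}. This leaves out the usual way in which a self-gravitating cylinder fails, which is by forming necks and bulges along its length. Fluid cylinders \cite{CF} and black strings \cite{GL} are both unstable to such axisymmetric perturbations. For Melvin's universe, special exact waves depending on $z$ are known \cite{GM92,GM94}, but we know of no stability theorem that allows general dependence on $z$.

\begin{theorem}[Main Theorem, informal version]\label{informal_thm}
A small localized axisymmetric perturbation of Melvin's initial data develops into a causally geodesically complete spacetime. This spacetime converges to (\ref{melvin_eqn}), uniformly in space, at the rate $t^{-1+\delta}$, and it confines geodesics as (\ref{melvin_eqn}) does.
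\end{theorem}
Theorem \ref{main_thm} is the full statement. The perturbation may carry mass, twist, and arbitrary poloidal and toroidal electric and magnetic fields. If the rotational symmetry is also dropped, we have the following linear result, which is made precise in Theorem \ref{mode_thm}.
\begin{theorem}[Mode stability, informal version]\label{informal_mode_thm}
Every exponentially growing mode of the linearization of (\ref{em_eqn}) at (\ref{melvin_eqn}) is pure gauge.
\end{theorem}
We do not prove nonlinear stability without symmetry. That problem remains open.

\subsection{The Harrison transformation}

In axisymmetry, (\ref{em_eqn}) reduces to $2+1$ dimensional gravity coupled to a wave map into the complex hyperbolic plane. One isometry of the target, the Harrison transformation \cite{Ha}, takes Minkowski space to Melvin's universe. This is a familiar source of exact solutions, both stationary \cite{Er76} and time dependent \cite{GM94,BCDM}. We apply it to the Cauchy problem. We remove the background field from the data, evolve using the stability of Minkowski space, and restore the field. The stability of Minkowski space for (\ref{em_eqn}) is due to Zipser \cite{Zi}. We use the theorem of Speck \cite{Sp}, which is based on the method of Lindblad and Rodnianski \cite{LR}.

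Three obstacles stand between this plan and Theorem \ref{informal_thm}.
\begin{enumerate}
\item \textit{The axis.} The wave map is singular on the axis, and the usual formulas for the new solution divide by the norm of the Killing field. In \S\ref{harrison_sec} we write the transformation as a smooth automorphism of the tangent bundle. This is in the spirit of Geroch's treatment of the vacuum case \cite{Ge}.
\item \textit{Growing weights.} The transformation is nonlocal and its coefficients grow with $\rho$, so it does not obviously preserve decay. In \S\ref{magnetized_sec} we avoid any loss by integrating the twist potential along meridians, where the wave coordinate condition gives a cancellation, and by choosing the new angular coordinate carefully.
\item \textit{Completeness.} The transformation does not take geodesics to geodesics. A geodesic of the new metric is a charged particle in the old one, subject to forces that grow with $\rho$. In \S\ref{geodesic_sec} we show that its energy is nevertheless almost conserved.
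\end{enumerate}

The transformation is not available without symmetry, and Theorem \ref{informal_mode_thm} has an independent proof. It adapts the decoupling of Teukolsky \cite{Te} and the transformation theory of Chandrasekhar \cite{Ch}, both developed for black holes, to the null directions $\pd_t\pm\pd_z$.

\subsection{Conventions}

We write
$$\xi=x\pd_y-y\pd_x,\quad r=\sqrt{\rho^2+z^2},\quad q=r-|t|,\quad T=1+|t|+r,\quad \jb{\,\cdot\,}=1+|\cdot|.$$
\textit{Invariant} and \textit{axisymmetric} both mean invariant under the flow of $\xi$. All data and solutions are smooth. Norms and partial derivatives of tensors refer to Cartesian components. The Minkowski metric is $g_0$, and a tilde marks a transformed quantity. We fix a cutoff $\chi$ with values in $[0,1]$, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[\frac34,\infty)$.

An estimate containing $\delta$ is asserted for every small $\delta>0$, provided the data are small enough depending on $\delta$. We therefore replace multiples of $\delta$ by $\delta$ without comment. Implicit constants may depend on $b$, on $\delta$, and on the parameters $\ell,\gamma$ of \S\ref{flat_sec}.

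\subsection{Outline}

In \S\ref{harrison_sec} the transformation is constructed for solutions and for initial data. In \S\ref{flat_sec} we collect decay estimates for the asymptotically flat solution. In \S\ref{magnetized_sec} these are converted into estimates for the magnetized solution, whose causal geodesics are studied in \S\ref{geodesic_sec}. Mode stability is proved in \S\ref{mode_sec}, which can be read on its own. The main theorem is stated and proved in \S\ref{main_sec}. Appendix \ref{data_sec} gives examples of admissible data and shows that smallness cannot be omitted.

\section{Regularity of the Transformation on the Axis}\label{harrison_sec}

In this section we recall the wave map system and then derive the formula on which the nonlinear argument rests (Proposition \ref{regular_prop}). Throughout, an \textit{axisymmetric solution} is an invariant solution of (\ref{em_eqn}) on an invariant open set $\{|t|<t_*(x,y,z)\}$, where $0<t_*\le\infty$, such that $X=g(\xi,\xi)$ is positive off the axis.

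\subsection{The wave map system}

Let $\xi^\flat=g(\xi,\cdot)$. Off the axis, define
$$\theta=X^{-1}\xi^\flat,\qquad G=X(g-X\theta^2),\qquad \star w=*(w\wedge\xi^\flat).$$
Then $G$ is a Lorentzian metric on the space of orbits. On one-forms annihilating $\xi$, the operator $\star$ is the Hodge operator of $G$, up to a sign fixed by the orientation. A complex two-form $\mathcal W$ is \textit{self-dual} if $*\mathcal W=-i\mathcal W$. It is then determined by $w=-\iota_\xi\mathcal W$, since
\begin{equation}\label{sd_eqn}
\mathcal W=w\wedge\theta+iX^{-1}{\star w}.
\end{equation}

We use the self-dual forms $\cF=F+i{*F}$ and $\cK=d\xi^\flat+i{*d\xi^\flat}$. The Ernst potentials \cite{Er68} are defined by
\begin{equation}\label{potentials_eqn}
d\Phi=-\iota_\xi\cF,\qquad d\cE=-\iota_\xi\cG,\qquad\text{where }\cG=\cK+2\bar\Phi\cF.
\end{equation}
The field equations make both one-forms closed. They are smooth and vanish on the axis, which is connected, so \textbf{we normalize $\Phi=\cE=0$ on the axis}. Set $\Upsilon=d\cE-2\bar\Phi\,d\Phi=-\iota_\xi\cK$. Since $\Re\Upsilon=dX$, equation (\ref{sd_eqn}) gives
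\begin{equation}\label{reconstruct_eqn}
\begin{gathered}
X=\Re\cE-|\Phi|^2,\qquad d\theta=-X^{-2}\star\Im\Upsilon,\\
g=X^{-1}G+X\theta^2,\qquad \cF=d\Phi\wedge\theta+iX^{-1}{\star d\Phi}.
\end{gathered}
\end{equation}
The following is classical. See \cite{Ha} and \cite[Chapters 18 and 34]{SKMHH}.

\begin{proposition}\label{classical_prop}
Off the axis, $(G,\Phi,\cE)$ satisfies
\begin{gather*}
X\Box_G\cE=G^{-1}(\Upsilon,d\cE),\qquad X\Box_G\Phi=G^{-1}(\Upsilon,d\Phi),\\
Ric(G)=\tfrac12X^{-2}\Re(\Upsilon\otimes\bar\Upsilon)+2X^{-1}\Re(d\Phi\otimes d\bar\Phi).
\end{gather*}
Conversely, for any solution of this system with $X>0$, the two-form $X^{-2}\star\Im\Upsilon$ is closed, and (\ref{reconstruct_eqn}) with $\theta(\xi)=1$ defines a solution of (\ref{em_eqn}). For every real $b$, the system is preserved by the substitution
\begin{equation}\label{harrison_eqn}
\tilde G=G,\qquad \tilde\cE=\frac{\cE}{\Lambda},\qquad\tilde\Phi=\frac{\Phi+b\cE}{\Lambda},\qquad \Lambda=1+2b\Phi+b^2\cE.
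\end{equation}
\end{proposition}

\subsection{A formula without singular terms}

We have $\Re\Lambda=|1+b\Phi|^2+b^2X$, and $\Lambda=1$ on the axis. Thus $\Lambda$ never vanishes, and the following two-forms are smooth everywhere.
\begin{equation}\label{HP_eqn}
\cH=2b\cF+b^2\cG,\quad \Omega=2\Re(\bar\Lambda\cH),\quad
\cP=\frac{(1-b^2\cE)\cF+b(1+b\Phi)\cG}{\Lambda^2}.
\end{equation}

\begin{proposition}\label{regular_prop}
The form $\Omega$ is closed. Let $\eta$ be any smooth invariant one-form with $d\eta=\Omega$. Then $\eta(\xi)=|\Lambda|^2-1$, and
\begin{equation}\label{S_eqn}
S=|\Lambda|\,\mathrm{Id}-|\Lambda|^{-1}\xi\otimes\eta\qquad\text{has inverse}\qquad S^{-1}=|\Lambda|^{-1}(\mathrm{Id}+\xi\otimes\eta).
\end{equation}
The tensors
\begin{equation}\label{transform_eqn}
\tilde g=g(S\,\cdot,S\,\cdot),\qquad \tilde F=\Re\cP(S\,\cdot,S\,\cdot)
\end{equation}
form an axisymmetric solution, which we call a $b$-transform of $(g,F)$. Different choices of $\eta$ give solutions related by a diffeomorphism $\varphi\mapsto\varphi-u$, with $u$ smooth and invariant. The solution $(g,F)$ is a $(-b)$-transform of $(\tilde g,\tilde F)$.
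\end{proposition}
\begin{proof}
From (\ref{harrison_eqn}) we calculate
$$\tilde X=\frac{X}{|\Lambda|^2},\qquad\frac{\tilde\Upsilon}{\tilde X}=\frac\Upsilon X-2\frac{d\Lambda}\Lambda,\qquad d\Lambda=-\iota_\xi\cH,\qquad d\tilde\Phi=-\iota_\xi\cP.$$
The real part of (\ref{sd_eqn}) for $\mathcal W=2\bar\Lambda\cH$ reads $\Omega=d|\Lambda|^2\wedge\theta-2X^{-1}\star\Im(\bar\Lambda d\Lambda)$. Therefore, off the axis,
$$-\tilde X^{-2}\star\Im\tilde\Upsilon=|\Lambda|^2d\theta+2X^{-1}\star\Im(\bar\Lambda d\Lambda)=d(|\Lambda|^2\theta)-\Omega.$$
The left side is closed by Proposition \ref{classical_prop}. So $\Omega$ is closed off the axis, and hence everywhere. An invariant primitive exists by averaging. For such a primitive,
\begin{equation}\label{iota_eqn}
d(\eta(\xi))=-\iota_\xi\Omega=d|\Lambda|^2,
\end{equation}
and evaluating on the axis gives $\eta(\xi)=|\Lambda|^2-1$. This implies (\ref{S_eqn}).

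It follows that $\tilde\theta=|\Lambda|^2\theta-\eta$ has the differential required by (\ref{reconstruct_eqn}) and satisfies $\tilde\theta(\xi)=1$. The corresponding solution off the axis is
\begin{align*}
\tilde g&=|\Lambda|^2(g-X\theta^2)+X|\Lambda|^{-2}\tilde\theta^2
=|\Lambda|^2g-\xi^\flat\otimes\eta-\eta\otimes\xi^\flat+X|\Lambda|^{-2}\eta\otimes\eta,\\
\tilde\cF&=d\tilde\Phi\wedge\tilde\theta+|\Lambda|^2(\cP-d\tilde\Phi\wedge\theta)=|\Lambda|^2\cP-\eta\wedge\iota_\xi\cP,
\end{align*}
where we used (\ref{sd_eqn}) for $\cP$. These expressions give (\ref{transform_eqn}). They are smooth across the axis, and $\tilde g$ is Lorentzian there because $S$ is invertible. The field equations hold on the axis by continuity.

Two invariant primitives differ by $du$ with $\xi u=0$, and this replaces $\tilde\theta$ by $\tilde\theta-du$. Finally, $\tilde\Phi$ and $\tilde\cE$ vanish on the axis, so they are the normalized potentials of the new solution. Applying (\ref{harrison_eqn}) to them with $-b$ gives $\tilde\Lambda=1/\Lambda$ and returns $(\Phi,\cE)$. The smooth one-form $\tilde\eta=|\tilde\Lambda|^2\tilde\theta-\theta=-|\Lambda|^{-2}\eta$ is then a primitive of $\tilde\Omega$, and it returns $\theta$.
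\end{proof}

For Minkowski space, $\Phi=0$, $\cE=\rho^2$ and $\Lambda=\lambda$. The choice $\eta_0=(\lambda^2-1)d\varphi$ gives (\ref{melvin_eqn}). We write $S_0$ and $\cK_0$ for the corresponding tensors. The vectorfields
\begin{equation}\label{frame_eqn}
e_\mu=S_0^{-1}\pd_\mu=\lambda^{-1}(\pd_\mu+\eta_0(\pd_\mu)\xi)
\end{equation}
form a smooth global orthonormal frame for Melvin's universe.

\subsection{Transforming initial data}

An initial data set $\cD=(\sg,\sk,E,B)$ on $\R^3$ consists of a metric, a second fundamental form, and electric and magnetic fields, subject to the constraint equations. If it is invariant, then a local development, written in Gaussian coordinates, is an axisymmetric solution. A \textit{$b$-transform of $\cD$} is the data set induced on $t=0$ by a $b$-transform of this solution.

\begin{lemma}\label{data_lem}
On the initial slice, $\Phi$, $\cE$ and the pullback of $\Omega$ are determined by $\cD$. Any invariant primitive of this pullback can serve as the pullback of $\eta$. The components of the transformed data are fixed polynomials in
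$$x,\ y,\ \sg,\ \pd\sg,\ (\det\sg)^{\pm1/2},\ \sk,\ E,\ B,\ |\Lambda|^{\pm1},$$
the real and imaginary parts of $\Phi$ and $\cE$, and the pullback of $\eta$.
\end{lemma}
\begin{proof}
In Gaussian coordinates $\pd_t\sg=2\sk$, so all components of $\cF$ and $\cK$ at $t=0$ are polynomials of the stated kind. The first claim follows from (\ref{potentials_eqn}) and (\ref{HP_eqn}). The second follows by adding an exact form to $\eta$. By subtracting $d\int_0^t\eta(\pd_t)dt$, which changes the solution by a diffeomorphism fixing the slice, we may assume $\eta(\pd_t)=0$. Then $\tilde g$ has lapse $|\Lambda|$ and no shift. The last claim now follows from (\ref{transform_eqn}) and
$$2|\Lambda|\tilde\sk=\pd_t\tilde\sg,\qquad\pd_t\Lambda=-\cH(\xi,\pd_t),\qquad\pd_t\eta=\iota_{\pd_t}\Omega.\qedhere$$
\end{proof}

\section{Estimates for the Asymptotically Flat Solution}\label{flat_sec}

Here we state the stability theorem for Minkowski space and extract from it the decay that we need (Proposition \ref{flat_decay_prop}).

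\subsection{The stability of Minkowski space}

Fix an integer $\ell\ge10$ and a number $\gamma\in(0,1)$. For data with $\sg_{ij}=(1+2M\chi(r)/r)\delta_{ij}+\sg^1_{ij}$ and $M\ge0$, define
$$\|\cD\|=M+\sum_{|\alpha|\le\ell+1}\sup\jb r^{1+\gamma+|\alpha|}|\pd^\alpha\sg^1|+\sum_{|\alpha|\le\ell}\sup\jb r^{2+\gamma+|\alpha|}|\pd^\alpha(\sk,E,B)|.$$
This dominates the weighted Sobolev norm of \cite{Sp} with weight parameter $\gamma/2$. Let $Z$ range over the translations, rotations, boosts and scaling of Minkowski space.

\begin{theorem}[Speck \cite{Sp}]\label{speck_thm}
If $\epsilon=\|\cD\|$ is sufficiently small, then $\cD$ has a development $(\R^4,g_0+h,F)$ in wave coordinates. With $h^1_{\mu\nu}=h_{\mu\nu}-\chi(r/|t|)\chi(r)\frac{2M}r\delta_{\mu\nu}$, it satisfies
$$\sum_{|I|\le\ell}\int_{\R^3}\left(|\pd Z^Ih^1|^2+|Z^IF|^2\right)\jb{\max(q,0)}^{1+\gamma}\lesssim\epsilon^2\jb t^{C\epsilon}.$$
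\end{theorem}

The weighted Klainerman--Sobolev inequality, followed by integration along incoming light rays, gives the weak decay estimates of \cite{LR,Sp}. We need only the following part of them. For $|I|\le\ell-3$,
\begin{equation}\label{weak_eqn}
|Z^Ih|\lesssim\epsilon T^{-1+\delta}\jb q^{1/2},\qquad|Z^IF|\lesssim\epsilon T^{-1+\delta}\jb q^{-1/2}.
\end{equation}
At $t=0$, the data and the equations give, for $|\alpha|\le\ell$,
\begin{equation}\label{initial_eqn}
|\pd^\alpha h|\lesssim\epsilon\jb r^{-1-|\alpha|},\qquad|\pd^\alpha F|\lesssim\epsilon\jb r^{-2-\gamma-|\alpha|}.
\end{equation}

\textbf{From here through \S\ref{geodesic_sec}, $\cD$ is invariant and $(g,F)$ is this development.} The reduced equations and the construction of their initial values commute with rotations. By uniqueness, $(g,F)$ is an axisymmetric solution. We write out estimates for $t\ge0$ only, since the case $t\le0$ is the same.

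\subsection{Improved decay}

We first record a standard estimate for the flat wave operator $\Box$.

\begin{lemma}\label{kirchhoff_lem}
Suppose $|\Box u|\le T^{-2+2\delta}\jb q^{-1}$, and $|u|+\jb r|\pd u|\le\jb r^{-1}$ at $t=0$. Then $|u|\lesssim T^{-1+3\delta}$.
\end{lemma}
\begin{proof}
We may assume $T\ge4$. We insert the radial majorants into Kirchhoff's formula. The source contributes at most
$$\frac1{2r}\int_0^t\int_{|r-t+t'|}^{r+t-t'}\frac{r'\,dr'dt'}{\jb{t'+r'}^{2-2\delta}\jb{t'-r'}}\lesssim\frac1r\int_{|t-r|}^{t+r}\jb v^{-1+3\delta}dv,$$
where $v=t'+r'$ and we integrated in $t'-r'\in[-v,v]$. The data contribute at most a multiple of $\max(t,r)^{-1}+r^{-1}\int_{|t-r|}^{t+r}\jb v^{-1}dv$. If $r\le t/2$, the interval has length $2r$ and $\jb v\sim T$ on it. Otherwise $r\sim T$. The bound follows in both cases.
\end{proof}

The estimates for $h$ below are those of \cite{LR}. Let $L=\pd_t+\pd_r$.

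\begin{proposition}\label{flat_decay_prop}
There is an invariant complex one-form $\cA$ with $d\cA=\cF$ such that
\begin{equation}\label{strong_eqn}
|Z^Ih|+|Z^I\cA|\lesssim\epsilon T^{-1+\delta},\qquad|I|\le\ell-5.
\end{equation}
Moreover, if $Y$ is either $L$ or a unit vector tangent to a sphere of constant $t$ and $r$, then
\begin{equation}\label{good_eqn}
|\pd h|+|\cF|\lesssim\epsilon T^{-1+\delta}\jb q^{-1},\qquad|Lh|+|(\pd_th)(L,Y)|\lesssim\epsilon T^{-2+\delta}.
\end{equation}
\end{proposition}
\begin{proof}
Recall that $\jb q|\pd u|+T|\bar\pd u|\lesssim\sum_Z|Zu|$, where $\bar\pd$ denotes derivatives tangent to the outgoing cones. In wave coordinates, $\Box h$ is a sum of terms $h\,\pd^2h$, $\pd h\,\pd h$ and $FF$, with coefficients smooth in $h$. So (\ref{weak_eqn}) gives $|\Box Z^Ih|\lesssim\epsilon T^{-2+2\delta}\jb q^{-1}$ for $|I|\le\ell-5$. Lemma \ref{kirchhoff_lem} and (\ref{initial_eqn}) give (\ref{strong_eqn}) for $h$.

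Next let $\cJ_\nu=\pd^\mu\cF_{\mu\nu}$, with the index raised by $g_0$. Since $d{*\cF}=0$, the current $\cJ$ is a sum of first derivatives of terms $h\cF$, again with coefficients smooth in $h$. It obeys the same bounds as $\Box h$. Solve $\Box\cA_\nu=\cJ_\nu$ with the initial values
$$\cA_0=0,\qquad\cA_j=\int_0^1sx^i\cF_{ij}(0,s\mathbf x)\,ds,\qquad\pd_t\cA_0=\pd_j\cA_j,\qquad\pd_t\cA_j=\cF_{0j}.$$
The function $\pd^\mu\cA_\mu$ solves the wave equation with zero data, so it vanishes. Then $d\cA-\cF$ solves the flat source-free Maxwell equations with zero data, so it vanishes too. The construction is invariant. Because $\gamma>0$, (\ref{initial_eqn}) and the equation give $|\pd^\alpha\cA|\lesssim\epsilon\jb r^{-1-|\alpha|}$ at $t=0$ for $|\alpha|\le\ell-4$. Lemma \ref{kirchhoff_lem} now gives (\ref{strong_eqn}) for $\cA$.

This implies (\ref{good_eqn}), apart from its last term. For that term we contract the wave coordinate condition
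$$\pd^\mu h_{\mu\nu}-\tfrac12\pd_\nu\operatorname{tr}h=O(|h||\pd h|)$$
with $Y^\nu$. Since $\pd_\mu=-L_\mu\pd_t$ modulo $\bar\pd$, and $L_\nu Y^\nu=0$, we get $|(\pd_th)(L,Y)|\lesssim|\bar\pd h|+|h||\pd h|$.
\end{proof}

\section{Estimates for the Magnetized Solution}\label{magnetized_sec}

We now estimate the $b$-transform of $(g,F)$. The potentials are treated in \S\ref{potentials_sec}, and convergence to Melvin's universe is proved in \S\ref{convergence_sec}. In \S\ref{electric_sec} we prove a separate estimate for use with geodesics.

\begin{definition}
We write $u=\cO_j$ if $|\pd^\alpha u|\lesssim\epsilon\jb\rho^jT^{-1+\delta}$ for all $|\alpha|\le\ell-6$.
\end{definition}
Since $\jb\rho\le T$, a product gains one power of $\jb\rho$. That is, $\cO_i\cdot\cO_j=\cO_{i+j-1}$. By Proposition \ref{flat_decay_prop}, each of $h$, $\pd h$, $\cA$ and $\cF$ is $\cO_0$.

\subsection{The potentials}\label{potentials_sec}

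\begin{lemma}\label{potentials_lem}
$\Phi=\cO_1$, \ $\cG-\cK_0=\cO_1$, \ $\cE-\rho^2=\cO_2$, \ and \ $\Lambda-\lambda=\cO_2$.
\end{lemma}
\begin{proof}
The invariance of $\cA$ gives $\Phi=\cA(\xi)=\cO_1$. We have
$$d\xi^\flat=2\,dx\wedge dy+d(h(\xi,\cdot))=2\,dx\wedge dy+\cO_1,\qquad\bar\Phi\cF=\cO_0,$$
so $\cG-\cK_0=\cO_1$. Hence $d(\cE-\rho^2)=\cO_2$. Also $\Re\cE-\rho^2=h(\xi,\xi)+|\Phi|^2=\cO_2$. It remains to bound $\Im\cE$ without derivatives.

Let $Y_1$ be the unit vector along the meridians of the spheres, and let $Y_2=\xi/\rho$. The Hodge duals of $d\xi^\flat$ with respect to $g$ and $g_0$ differ by $\cO_0$. Therefore
$$|\Im\cG(Y_1,Y_2)|\lesssim|d\xi^\flat(\pd_t,L)|+\epsilon T^{-1+\delta}.$$
Now
$$d\xi^\flat(\pd_t,L)=\rho(\pd_th)(L,Y_2)-\rho(Lh)(\pd_t,Y_2)+O(|h|),$$
which is $O(\epsilon T^{-1+\delta})$ by (\ref{good_eqn}). So $|Y_1\Im\cE|\lesssim\epsilon\rho T^{-1+\delta}$. We integrate along the meridian from the nearer pole, where $\cE=0$. On this arc $T$ is constant and $\rho$ increases, and the arc has length at most $\pi\rho/2$. Thus $|\Im\cE|\lesssim\epsilon\rho^2T^{-1+\delta}$.
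\end{proof}

In particular $|\Lambda|=\lambda(1+\cO_0)\sim\jb\rho^2$.

\subsection{Convergence to Melvin's universe}\label{convergence_sec}

Expanding (\ref{HP_eqn}), we have
\begin{equation}\label{Omega_eqn}
\Omega=2b^2\left(\Re\Lambda\;d\xi^\flat+\Im\Lambda\;{*d\xi^\flat}\right)+4b\Re\left(\bar\Lambda(1+b\bar\Phi)\cF\right).
\end{equation}
This gives only $\Omega-d\eta_0=\cO_3$, and integrating it directly would lose a power of $\rho$. The worst term is, however, almost exact.

\begin{lemma}\label{eta_lem}
There is an invariant primitive $\eta$ of $\Omega$ with $\eta-\eta_0=\cO_3$.
\end{lemma}
\begin{proof}
Let $\eta_1=\eta_0+2b^2\lambda\,h(\xi,\cdot)+4b\Re\cA$. Then $\eta_1-\eta_0=\cO_3$ and
$$d\eta_1=2b^2\lambda\,d\xi^\flat+2b^2d\lambda\wedge h(\xi,\cdot)+4bF.$$
By (\ref{Omega_eqn}) and Lemma \ref{potentials_lem}, the closed invariant form $\Omega_1=\Omega-d\eta_1$ is $\cO_2$, and it vanishes on the axis. Let $\psi_s(t,x,y,z)=(t,sx,sy,z)$. The homotopy formula shows that
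$$\eta_2=\int_0^1\psi_s^*\left(\iota_{x\pd_x+y\pd_y}\Omega_1\right)\frac{ds}s$$
is a smooth invariant primitive of $\Omega_1$. Since $T/(T\circ\psi_s)\lesssim\jb\rho/\jb{s\rho}$, we have $(\jb\rho^2T^{-1+\delta})\circ\psi_s\lesssim\jb\rho^2T^{-1+\delta}$. Hence $\eta_2=\cO_3$, and we take $\eta=\eta_1+\eta_2$.
\end{proof}

From now on, $(\tilde g,\tilde F)$ is the $b$-transform defined by this $\eta$.

\begin{proposition}\label{convergence_prop}
In the frame (\ref{frame_eqn}),
$$(\tilde g-\tilde g_0)(e_\mu,e_\nu)=\cO_0,\qquad(\tilde F-\tilde F_0)(e_\mu,e_\nu)=\cO_{-2}.$$
\end{proposition}
\begin{proof}
From (\ref{S_eqn}) and the two previous lemmas,
$$SS_0^{-1}=\frac{|\Lambda|}\lambda\,\mathrm{Id}-\frac{\xi\otimes(\eta-\eta_0)}{\lambda|\Lambda|}=\mathrm{Id}+\cO_0.$$
So $Se_\mu=\pd_\mu+\cO_0$. By (\ref{HP_eqn}) and Lemma \ref{potentials_lem}, $\cP=b\lambda^{-2}\cK_0+\cO_{-2}$. Both estimates follow from (\ref{transform_eqn}).
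\end{proof}

\subsection{The electric part of $\Omega$}\label{electric_sec}

The rate $t^{-1+\delta}$ is not integrable, so Proposition \ref{convergence_prop} does not control geodesics. We will also need some decay away from the light cone. Define the weight
$$w=\jb t^{-1+\delta}\jb q^{-1/4}.$$
It is chosen to survive integration from the axis.

\begin{lemma}\label{average_lem}
For fixed $t$ and $z$, we have $\int_0^\rho w(s)\,ds\lesssim\rho\,w(\rho)$.
\end{lemma}
\begin{proof}
Let $r(s)=\sqrt{s^2+z^2}$ and $q(s)=r(s)-t$, and let $s_0$ minimize $|q|$ on $[0,\rho]$. Since $q$ is monotone, $|q(s)|=|q(s_0)|+|r(s)-r(s_0)|$. Moreover
$$|r(s)-r(s_0)|\ge\frac{(s-s_0)^2}{2r(\rho)},\qquad|r(\rho)-r(s_0)|\le\frac{\rho^2}{r(\rho)}.$$
Hence $\jb{q(s)}\ge\frac12\rho^{-2}(s-s_0)^2\jb{q(\rho)}$. The lemma follows because $|s-s_0|^{-1/2}$ is integrable.
\end{proof}

\begin{lemma}\label{electric_lem}
$|\iota_{\pd_t}\Omega|\lesssim\epsilon\jb\rho^3w$.
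\end{lemma}
\begin{proof}
By invariance we may work where $y=0$ and $x=\rho$. By (\ref{good_eqn}) and Lemma \ref{potentials_lem},
$$|\pd h|+(1+|\Phi|)|\cF|\lesssim\epsilon w.$$
This handles the last term of (\ref{Omega_eqn}). The components $h_{tx}$, $h_{ty}$, $h_{xy}$ and $h_{zy}$ of an invariant tensor vanish on the axis, so by Lemma \ref{average_lem} they are $O(\epsilon\rho w)$. Thus
$$|\iota_{\pd_t}d\xi^\flat|\lesssim\rho|\pd h|+|h_{tx}|+|h_{ty}|\lesssim\epsilon\rho w,$$
which handles the first term.

The middle term is bounded by a multiple of $|\Im\Lambda|+\jb\rho^3|\pd h|$, so we must estimate $\Im\Lambda$. Write $\xi^\flat=Xd\varphi+\beta$, where $\beta$ is the invariant form equal to $\rho(h_{ty}dt+h_{xy}d\rho+h_{zy}dz)$ on our half space. Then
$$|\beta|\lesssim\min(\rho,\epsilon\rho^2w),\qquad|d\beta|\lesssim\epsilon\rho w,\qquad|dX\wedge d\varphi|\lesssim1+\rho|\pd h|.$$
It follows that
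$$|\Im\Upsilon|\lesssim|\xi^\flat\wedge d\xi^\flat|=|\xi^\flat\wedge d\beta+\beta\wedge dX\wedge d\varphi|\lesssim\epsilon\rho^2w.$$
Since $d\Lambda=b^2\Upsilon-2b(1+b\bar\Phi)\iota_\xi\cF$, we get $|d\Im\Lambda|\lesssim\epsilon\jb\rho^2w$. One more application of Lemma \ref{average_lem} gives $|\Im\Lambda|\lesssim\epsilon\jb\rho^3w$.
\end{proof}

\section{The Causal Geodesics}\label{geodesic_sec}

In Melvin's universe, the energy $\lambda^2dt/ds$ is constant along a geodesic with affine parameter $s$. In this section we show that it is nearly constant for $\tilde g$. Completeness and confinement both follow from this. We begin with the causal structure.

\begin{lemma}\label{cauchy_lem}
The level sets of $t$ are Cauchy hypersurfaces of $(\R^4,\tilde g)$.
\end{lemma}
\begin{proof}
If $v$ is causal for $\tilde g$, then $Sv$ is causal for $g$, and $Sv=|\Lambda|v$ modulo $\xi$. So $dt(v)\ne0$ and $|dr(v)|\le2|dt(v)|$. A causal curve on which $t$ is bounded therefore stays in a compact set. On that set its coordinate speed is bounded, so it has endpoints.
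\end{proof}

\begin{proposition}\label{geodesic_prop}
Every causal geodesic of $\tilde g$ is complete. Suppose its tangent is future directed, has square $-\mu^2$, and has inner product $J$ with $\xi$. Let $E_0$ be the value of $\lambda^2dt/ds$ at $t=0$. Then along the whole geodesic,
\begin{equation}\label{confine_eqn}
\left|\lambda^2\frac{dt}{ds}-E_0\right|\le C\epsilon E_0,\qquad\mu^2\lambda^2+\frac{J^2\lambda^4}{\rho^2}\le(1+C\epsilon)E_0^2.
\end{equation}
The constant $C$ does not depend on the geodesic.
\end{proposition}
\begin{proof}
\textbf{First, we rewrite the equation of motion in terms of $g$.} The geodesic lies on the zero level of the Hamiltonian $\frac12(\tilde g^{-1}(p,p)+\mu^2)$. Multiplying this Hamiltonian by $|\Lambda|^2$ only changes the parameter, and we write a dot for $|\Lambda|^2d/ds$. By (\ref{S_eqn}), the result is
$$\tfrac12g^{-1}\big(p+p(\xi)\eta,\,p+p(\xi)\eta\big)+\tfrac12\mu^2|\Lambda|^2.$$
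Now replace $p(\xi)$ by its conserved value $J$. This changes the Hamiltonian vectorfield by an invariant multiple of the generator of rotations. So it changes the curve by a time dependent rotation, which does not affect $t$, $\rho$ or $z$. The new curve satisfies $g(\dot x,\cdot)=p+J\eta$, and hence
\begin{equation}\label{constraints_eqn}
g(\dot x,\dot x)=-\mu^2|\Lambda|^2,\qquad g(\dot x,\xi)=J|\Lambda|^2.
\end{equation}
Let $P=-g(\dot x,\pd_t)$, so that $P=(1+O(\epsilon))\dot t$. Hamilton's equations and (\ref{iota_eqn}) give
\begin{equation}\label{force_eqn}
-\dot P=\tfrac12(\pd_th)(\dot x,\dot x)+J\Omega(\dot x,\pd_t)+\tfrac12\mu^2\Omega(\xi,\pd_t).
\end{equation}

\textbf{Next, we measure how far the curve is from an outgoing light ray.} Let $v=\dot x/\dot t$, and define $\nu\ge0$ by
$$\nu^2=|v-L|^2+\mu^2|\Lambda|^2/\dot t^2.$$
(Where $r=0$, use any unit vector for $\pd_r$.) By (\ref{constraints_eqn}), $v$ and $\nu$ are bounded, and for almost every $t$,
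\begin{equation}\label{nu_eqn}
\nu^2=-2\frac{dq}{dt}-h(v,v).
\end{equation}
Since $g_0(L,\xi)=0$, we also have $|J||\Lambda|^2/\dot t\lesssim\rho(\nu+|h|)$. Lemma \ref{electric_lem} says that $\rho|\Lambda|^{-2}|\iota_{\pd_t}\Omega|\lesssim\epsilon w$. Dividing (\ref{force_eqn}) by $P\dot t$ and using (\ref{good_eqn}), we obtain
$$\left|\frac d{dt}\log P\right|\lesssim|(\pd_th)(L,L)|+\nu|\pd h|+\epsilon w(\nu+|h|)\lesssim\epsilon\jb t^{-2+\delta}+\epsilon w\nu.$$

\textbf{Finally, we integrate.} On the interval $I_j$ where $2^j\le1+t\le2^{j+1}$, the value of $q$ changes by $O(2^j)$. An antiderivative of $\jb q^{-1/2}$ therefore changes by $O(2^{j/2})$, and (\ref{nu_eqn}) gives
$$\int_{I_j}\jb q^{-1/2}\nu^2dt\lesssim2^{j/2}.$$
By the Cauchy--Schwarz inequality,
$$\int_{I_j}w\nu\,dt\lesssim2^{j(-1+\delta)}\,2^{j/2}\,2^{j/4}=2^{j(\delta-1/4)}.$$
This is summable. So $P$ changes only by a factor $1+O(\epsilon)$, which is the first bound in (\ref{confine_eqn}). The second then follows from (\ref{constraints_eqn}). In particular $ds/dt\gtrsim1/E_0$. By Lemma \ref{cauchy_lem}, $t$ takes every real value along an inextendible causal geodesic, and therefore so does $s$.
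\end{proof}

\section{Modes without Symmetry}\label{mode_sec}

In this section we drop the assumption of axisymmetry and study the linearized equations. We isolate a closed system for two quantities in \S\ref{decoupled_sec}, show that they vanish in \S\ref{vanish_sec}, and recover the rest of the perturbation in \S\ref{recover_sec}.

\begin{theorem}\label{mode_thm}
Let $k\in\R$ and $\Im\omega>0$. Let $(\dot g,\dot F)$ be a complex solution of the linearization of (\ref{em_eqn}) at (\ref{melvin_eqn}), whose Cartesian components are $e^{-i\omega t+ikz}$ times Schwartz functions of $(x,y)$. Then $(\dot g,\dot F)=(\mathcal L_\zeta\tilde g_0,\mathcal L_\zeta\tilde F_0)$ for a vectorfield $\zeta$ of the same form.
\end{theorem}

By scaling we take $b=\frac12$. With $u,v=(t\mp z)/\sqrt2$, the background is
$$\tilde g_0=-2\lambda^2du\,dv+\Sigma,\qquad\Sigma=f^{-1}d\lambda^2+4f\,d\varphi^2,\qquad f=\frac{\lambda-1}{\lambda^2}.$$
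On the mode, $\pd_v$ acts as a nonzero constant. The operator $2\pd_u\pd_v$ acts as $k^2-\omega^2$, which does not lie in $(-\infty,0]$. We write it as $s^2$ with $\Re s>0$.

\subsection{A decoupled system}\label{decoupled_sec}

With $A,B$ indexing $(x,y)$, the $vv$, $vA$ and $vu$ components of $\mathcal L_\zeta\tilde g_0$ are
$$-2\lambda^2\pd_v\zeta^u,\qquad\Sigma_{AB}\pd_v\zeta^B-\lambda^2\pd_A\zeta^u,\qquad-\lambda^2(\pd_u\zeta^u+\pd_v\zeta^v)-\zeta^A\pd_A\lambda^2.$$
Solving in turn for $\zeta^u$, $\zeta^A$ and $\zeta^v$, we may assume $\dot g_{v\mu}=0$. We must show that the mode now vanishes. By expanding in a Fourier series, we may assume that $\mathcal L_\xi$ acts on it as $2in$, where $n\in\frac12\mathbb Z$.

We use the formalism of Geroch, Held and Penrose \cite{GHP}, with the sign conventions of \cite[\S4.12]{PR}. We write $\varrho$ for their $\rho$. The Ricci scalars are $\Phi_{ij}=2\phi_i\bar\phi_j$. Choose the perturbed tetrad with $l=\lambda^{-1}\pd_v$, with $m$ tangent to the surfaces of constant $u$ and $v$, and with $\dot m^A=-\frac12\dot g^A{}_Bm^B$. In the background $m=(2f\pd_\lambda+i\pd_\varphi)/\sqrt{8f}$, and the only nonzero weighted scalars are
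$$\tau=\tau'=-\frac{\sqrt{f/2}}\lambda,\qquad\Psi_2=-\frac{f_\lambda}{2\lambda},\qquad\phi_1=\frac{\text{const}}{\lambda^2},\qquad\Phi_{11}=\frac1{2\lambda^4}.$$
On a first order quantity of spin weight $j$, we have
\begin{equation}\label{operators_eqn}
\tho\tho'=\tho'\tho=\frac{s^2}{2\lambda^2},\quad
\sqrt2\,\eth=f^{\frac{j-1}2}(fD-2n)f^{-\frac j2},\quad
\sqrt2\,\eth'=f^{\frac{1-j}2}Df^{\frac j2},
\end{equation}
where $D=\pd_\lambda+n/f$. As usual, first order quantities are extended complex linearly to complex modes. A barred quantity is then independent of the unbarred one, and obeys the same equations with $n$ replaced by $-n$.

In our gauge, $l$ is normal to the null hypersurfaces of constant $u$, so $\kappa=0$. The Raychaudhuri equation becomes $\tho\varrho=0$, so $\varrho=0$. To first order, the Ricci, Maxwell and Bianchi equations and the commutator relation then include
\begin{gather}
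\tho\sigma=\Psi_0,\qquad\Psi_1=\eth'\sigma+\Phi_{01},\qquad\tho\tau=\Psi_1+\Phi_{01},\label{ricci_eqn}\\
\tho\phi_1=(\eth'-\tau')\phi_0,\qquad\eth\phi_1=\tho'\phi_0+2\tau\phi_1,\label{maxwell_eqn}\\
\tho'\Psi_0=(\eth-4\tau)\Psi_1+(\eth-2\tau)\Phi_{01}+(3\Psi_2+2\Phi_{11})\sigma,\label{bianchi_eqn}\\
(\tho\eth-\eth\tho)\phi_1=2\tau'\phi_1\sigma-\tau\tho\phi_1.\label{commutator_eqn}
\end{gather}
Substituting (\ref{ricci_eqn}) and (\ref{maxwell_eqn}) into (\ref{bianchi_eqn}) and (\ref{commutator_eqn}) gives
\begin{align*}
\tho'\tho\sigma&=(\eth-4\tau)\eth'\sigma+2(\eth-3\tau)\Phi_{01}+(3\Psi_2+2\Phi_{11})\sigma,\\
\tho\tho'\phi_0&=(\eth-3\tau)(\eth'-\tau')\phi_0-2\phi_1\big((\eth'-\tau')\sigma+2\Phi_{01}\big).
\end{align*}
Define
$$U=f\lambda\sigma,\qquad V=\sqrt{2f}\,\lambda^3\Phi_{01},\qquad W=DU+2\lambda^{-2}V.$$
By (\ref{operators_eqn}) and the identity $f+\lambda f_\lambda=\lambda^{-2}$, the system becomes
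\begin{align}
s^2U&=(fD-2n-f_\lambda)(\lambda^2W)+2n\lambda U,\label{U_eqn}\\
s^2V&=(fD-2n)(\lambda^2DV)-2W.\label{V_eqn}
\end{align}

\subsection{Vanishing of $U$ and $V$}\label{vanish_sec}

The last term of (\ref{U_eqn}) has an unfavorable sign when $n>0$. We remove it by passing to quantities of spin weight zero. Let $\nabla$, $\operatorname{div}$ and $\Delta$ refer to the surface $(\R^2,\Sigma)$.

\begin{lemma}\label{rw_lem}
Let $a=\lambda^2DV$, $\beta=DW$ and $c=s^{-1}(\lambda^4\beta+2a)$. These are smooth rapidly decreasing functions on the plane, and
\begin{equation}\label{rw_eqn}
\begin{aligned}
s^2\lambda^{-2}a&=\Delta a+4\lambda^{-4}a-2s\lambda^{-4}c,\\
s^2\lambda^{-4}c&=\operatorname{div}(\lambda^{-2}\nabla c)+2s\lambda^{-4}a.
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
Both $DV$ and $DW$ are obtained by applying $\eth'$ to smooth quantities of spin weight one, which proves the first claim. On functions with angular dependence $e^{2in\varphi}$,
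$$\Delta=D(fD-2n),\qquad R:=\operatorname{div}\lambda^{-2}\nabla=D\lambda^{-2}(fD-2n)-2n\lambda^{-3}.$$
Applying $D$ to (\ref{V_eqn}) gives $s^2\lambda^{-2}a=\Delta a-2\beta$, which is the first equation. For the second, we write (\ref{U_eqn}) as
$$s^2U=(\lambda-1)\beta+(3-4\lambda^{-1}-2n\lambda^2)W+2n\lambda U.$$
We insert this and (\ref{V_eqn}) into $s^2\beta=D^2(s^2U)+2D(\lambda^{-2}s^2V)$, and use $D^2(\lambda U)=\lambda\beta+2W-2\lambda^{-3}a$. The terms containing $W$ cancel, and we are left with
$$s^2\beta=(\lambda-1)D^2\beta+(5-4\lambda^{-1}-2n\lambda^2)D\beta+(4\lambda^{-2}-6n\lambda)\beta+2Ra.$$
The first three terms on the right add up to $R(\lambda^4\beta)$. So $s\beta=Rc$, which is the second equation.
\end{proof}

\begin{lemma}[Hardy estimate]\label{hardy_lem}
If $n\ne0$, then $\int_\Sigma|\nabla a|^2\ge4\int_\Sigma\lambda^{-4}|a|^2$.
\end{lemma}
\begin{proof}
The area form is $2\,d\lambda\,d\varphi$, and $a$ vanishes at $\lambda=1$. Let $H=\frac12\lambda^{-4}$. Expanding $\int f|a_\lambda-Ha/f|^2d\lambda\ge0$ and using $n^2\ge\frac14$, we get
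$$\int_1^\infty\left(f|a_\lambda|^2+\frac{n^2}f|a|^2\right)d\lambda\ge\int_1^\infty\left(\frac2{\lambda^5}+\frac{1-\lambda^{-8}}{4f}\right)|a|^2d\lambda.$$
By the inequality of arithmetic and geometric means,
$$\frac{1-\lambda^{-8}}{4f}=\frac{1+\lambda+\dots+\lambda^7}{4\lambda^6}\ge2\lambda^{-5/2}\ge2\lambda^{-3},$$
and $2\lambda^{-5}+2\lambda^{-3}\ge4\lambda^{-4}$.
\end{proof}

\begin{proposition}\label{UV_prop}
$U=V=0$.
\end{proposition}
\begin{proof}
\textbf{Suppose $n\ne0$.} Multiply the equations (\ref{rw_eqn}) by $\overline{sa}$ and $\overline{sc}$, add, integrate, and take the real part. The coupling terms cancel. Dividing by $\Re s$ gives
$$\int_\Sigma|s|^2\left(\lambda^{-2}|a|^2+\lambda^{-4}|c|^2\right)+\lambda^{-2}|\nabla c|^2+|\nabla a|^2-4\lambda^{-4}|a|^2=0.$$
By Lemma \ref{hardy_lem}, $a=0$, so $DV=0$. The kernel of $D$ is spanned by $(\lambda-1)^{-n}e^{-n(\lambda+\lambda^2/2)}$, which is unbounded for either sign of $n$. So $V=0$. Then (\ref{V_eqn}) gives $DU=W=0$, and so $U=0$.

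\textbf{Suppose $n=0$.} A smooth invariant quantity of spin weight $j\ge0$ is $O(\rho^j)$ at the axis, so there $U=O(f^2)$ and $V,W=O(f)$. Multiply (\ref{U_eqn}) by $f^{-2}\bar U$ and (\ref{V_eqn}) by $f^{-1}\bar V$, add, and integrate by parts. There are no boundary terms, and
$$s^2\int_1^\infty\left(f^{-2}|U|^2+f^{-1}|V|^2\right)d\lambda=-\int_1^\infty\lambda^2\left(f^{-1}|W|^2+|V_\lambda|^2\right)d\lambda.$$
Since $s^2\notin(-\infty,0]$, we have $U=V=0$.
\end{proof}

\subsection{Recovering the perturbation}\label{recover_sec}

\begin{proof}[Proof of Theorem \ref{mode_thm}]
By Proposition \ref{UV_prop}, applied with $n$ and with $-n$, the quantities $\sigma$, $\bar\sigma$, $\phi_0$ and $\bar\phi_0$ vanish. Together with $\varrho=0$, this gives $\pd_v\dot g_{AB}=0$. So $\dot g_{AB}=0$ and $m$ is unperturbed.

By (\ref{ricci_eqn}), $\tho\tau=0$. The spin connection along $l$ vanishes, because $[l,m]$ is parallel to $l$ and $\varrho=0$. Hence $\pd_v\dot\tau=0$. By the Koszul formula, $\dot\tau$ is a nonzero multiple of $\pd_v\dot g(\pd_u,m)$. The same holds for the barred quantities, so $\dot g_{uA}=0$.

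Only $\dot g_{uu}$ remains. The linearized scalar curvature of such a perturbation is $\lambda^{-4}\pd_v^2\dot g_{uu}$, and it vanishes by (\ref{em_eqn}). Thus $\dot g=0$. Finally, (\ref{maxwell_eqn}) gives $\dot\phi_1=0$, and the Maxwell equation $\tho\phi_2=(\eth'-2\tau')\phi_1$ gives $\phi_2=0$. The barred components vanish in the same way, so $\dot F=0$.
\end{proof}

\section{Statement and Proof of the Main Theorem}\label{main_sec}

We now return to the nonlinear problem. After stating the theorem, we check that small perturbations of Melvin's data transform into small asymptotically flat data. The results of \S\ref{harrison_sec}--\S\ref{geodesic_sec} then finish the proof.

\subsection{The statement}

As for Minkowski space, a perturbation generally carries mass, which leaves a slowly decaying tail. We build this tail into the reference data. For $M\ge0$ let $\psi=1+M\chi(r)/(2r)$ and $\lambda_\psi=1+b^2\psi^4\rho^2$. Let $\tilde\cD_M$ have zero second fundamental form, zero electric field, and the metric and magnetic two-form
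\begin{equation}\label{reference_eqn}
\psi^4\left(\lambda_\psi^2(d\rho^2+dz^2)+\lambda_\psi^{-2}\rho^2d\varphi^2\right),\qquad d\left(b\psi^4\rho^2/\lambda_\psi\right)\wedge d\varphi.
\end{equation}
Then $\tilde\cD_0$ is the slice $t=0$ of Melvin's universe. For $r\ge1$, $\tilde\cD_M$ is a slice of Ernst's solution \cite{Er76}, which describes a mass $M$ in that universe. It need not satisfy the constraints for $r<1$.

\begin{theorem}\label{main_thm}
Fix $b>0$, $\ell\ge10$, $\gamma\in(0,1)$ and $\delta>0$. There are an integer $N$ and a number $\epsilon_0>0$ with the following property. Let $\tilde\cD$ be an axisymmetric initial data set for (\ref{em_eqn}) on $\R^3$, let $\epsilon\le\epsilon_0$, and assume one of the following.

a) For some $M\ge0$,
$$M+\sum_{|\alpha|\le\ell+2}\sup\jb r^N|\pd^\alpha(\tilde\cD-\tilde\cD_M)|\le\epsilon.$$

b) More generally, $\tilde\cD$ has a $(-b)$-transform $\cD$ with $\|\cD\|\le\epsilon$.

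\noindent Then the maximal globally hyperbolic development of $\tilde\cD$ can be written as $(\R^4,\tilde g,\tilde F)$, with initial slice $t=0$, so that the following hold.

I) It is causally geodesically complete to the future and to the past.

II) In the orthonormal frame (\ref{frame_eqn}) of Melvin's universe, for $|\alpha|\le\ell-6$,
$$\left|\pd^\alpha\big((\tilde g-\tilde g_0)(e_\mu,e_\nu)\big)\right|+\lambda\left|\pd^\alpha\big((\tilde F-\tilde F_0)(e_\mu,e_\nu)\big)\right|\lesssim\frac{\epsilon}{(1+|t|+r)^{1-\delta}}.$$

III) Every causal geodesic satisfies (\ref{confine_eqn}). In particular, $\rho$ is bounded along every timelike geodesic and along every null geodesic with $J\ne0$.
\end{theorem}

\begin{remark}
Assumption (a) describes localized perturbations directly, and we have not tried to minimize $N$. Assumption (b) allows slowly decaying tails besides the mass. By Proposition \ref{regular_prop}, every axisymmetric data set with $\|\cD\|$ small gives rise to data satisfying (b).
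\end{remark}

\subsection{Removing the background field from the data}

\begin{lemma}\label{localized_lem}
If $N$ is large and $\epsilon$ is small, then (a) implies (b) with $C\epsilon$ in place of $\epsilon$.
\end{lemma}
\begin{proof}
For the reference data, the equations defining the potentials and the one-form on the slice, with parameter $-b$, are solved by
$$\tilde\cE_M=\psi^4\rho^2/\lambda_\psi,\qquad\tilde\Phi_M=b\tilde\cE_M,\qquad\tilde\Lambda_M=1/\lambda_\psi,\qquad\tilde\eta_M=(\lambda_\psi^{-2}-1)d\varphi.$$
With these values, the formulas of Lemma \ref{data_lem} return $(\psi^4\delta_{ij},0,0,0)$. This is a direct calculation from (\ref{potentials_eqn}), (\ref{HP_eqn}) and (\ref{transform_eqn}), and it does not use the constraints. The result has norm $O(M)$.

Call a tensor \textit{negligible} if its derivatives of order at most $\ell+1$ are $O(\epsilon\jb r^{C_1-N})$, for some $C_1$ independent of $N$. All reference quantities and their derivatives grow at most polynomially, and this includes $\tilde\Lambda_M^{-1}$ and the inverse metric. Hence $\tilde\cF-\tilde\cF_M$ and $\tilde\cK-\tilde\cK_M$ are negligible.

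The function $\tilde\Phi-\tilde\Phi_M$ vanishes on the axis and has a negligible differential. Integrating along meridians shows that it is negligible. The same argument then applies to $\tilde\cE-\tilde\cE_M$. So $\tilde\Lambda-\tilde\Lambda_M$ is negligible. If $N$ is large and $\epsilon$ is small, so are $|\tilde\Lambda|^{\pm1}-|\tilde\Lambda_M|^{\pm1}$.

On the slice, the closed invariant two-form $\hat\Omega=\tilde\Omega-d\tilde\eta_M$ is negligible. It has the invariant primitives
$$\hat\eta_0=\int_0^1s\,\hat\Omega_{s\mathbf x}(\mathbf x,\cdot)\,ds,\qquad\hat\eta_\infty=-\int_1^\infty s\,\hat\Omega_{s\mathbf x}(\mathbf x,\cdot)\,ds.$$
The first is negligible for $r\le1$ and the second for $r\ge\frac14$. On the simply connected set $r>0$ we have $\hat\eta_\infty-\hat\eta_0=du$, with $u$ invariant and zero at one point of the unit sphere. Then $\hat\eta_0+d(\chi(r)u)$ is a negligible primitive on $\R^3$. We add it to $\tilde\eta_M$ to define $\tilde\eta$.

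By Lemma \ref{data_lem}, the resulting data $\cD$ differ from $(\psi^4\delta_{ij},0,0,0)$ by a negligible amount. For large $N$ this gives $\|\cD\|\lesssim\epsilon$.
\end{proof}

\subsection{Restoring the field}

\begin{proof}[Proof of Theorem \ref{main_thm}]
By Lemma \ref{localized_lem} we may assume (b). Let $(g,F)$ be the development of $\cD$ given by Theorem \ref{speck_thm}, and let $(\tilde g,\tilde F)$ be the $b$-transform chosen in \S\ref{convergence_sec}. By Proposition \ref{regular_prop}, it is a smooth solution of (\ref{em_eqn}) on $\R^4$.

Both $\tilde\cD$ and the data induced by $(\tilde g,\tilde F)$ on $t=0$ are $b$-transforms of $\cD$. By Proposition \ref{regular_prop} and Lemma \ref{data_lem}, they are related by a diffeomorphism of $\R^3$. By Lemma \ref{cauchy_lem}, $(\R^4,\tilde g,\tilde F)$ is therefore a globally hyperbolic development of $\tilde\cD$. Proposition \ref{geodesic_prop} gives (I) and (III). A timelike geodesically complete spacetime has no proper smooth extension, so this development is the maximal one. Proposition \ref{convergence_prop} gives (II).
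\end{proof}

\appendix

\section{Examples of Initial Data}\label{data_sec}

In this section we exhibit an infinite dimensional family of data satisfying assumption (a). We then use the same family to show that Thorne's stability under arbitrarily large perturbations does not extend beyond cylindrical symmetry.

Let $\phi$ be an invariant function of compact support on $\R^3$. Solve $-4\Delta\psi=\rho^2\phi^2$ with $\psi\to1$ at infinity, and set
$$\sg_{ij}=\psi^4\delta_{ij},\qquad\sk=E=0,\qquad B=\psi^{-9/2}\phi\,\xi.$$
The field $B$ is divergence free and the scalar curvature is $2|B|_\sg^2$, so the constraints hold. On the slice, $\Phi=0$ and $\cE=\psi^4\rho^2$. We take the $b$-transform with $\eta=(\Lambda^2-1)d\varphi$. Outside the support of $\phi$, it has the form (\ref{reference_eqn}) with this $\psi$. If $\phi$ is small, it satisfies (b).

Small multiples of $\phi$ satisfy (a) as well, provided $\rho^2\phi^2$ is orthogonal to the invariant harmonic polynomials of degrees $1,\dots,N'$, with $N'$ large. To arrange this, observe that a nonzero harmonic polynomial vanishing at the origin must change sign. So zero is interior to the convex hull of the moment vectors of finitely many circles around the axis. This remains true when the circles are replaced by thin disjoint bumps of any profile, and we choose their amplitudes accordingly.

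\begin{proposition}
For every $M>0$ there are axisymmetric data on $\R^3$ for which the sum in assumption (a) is finite, and whose maximal development is null geodesically incomplete.
\end{proposition}
\begin{proof}
Take $\phi\ne0$ with the vanishing moments above. Concentrate it at the origin by dilation, keeping the mass equal to $M$. Then $\psi\to1+M/(2r)$ in $C^1$ near the sphere $r=M/4$. The outward null expansion of this sphere has the sign of $\psi+2r\pd_r\psi$, which tends to $-1$. So the sphere is eventually outer trapped.

The map $S$ preserves the tangent planes of every invariant surface, and acts on them with eigenvalues $|\Lambda|^{\pm1}$. So every invariant spacelike surface has the same area form for $g$ and for $\tilde g$. Also $S^{-1}$ multiplies a null normal by $|\Lambda|^{-1}$, modulo $\xi$. Hence the transformation multiplies null expansions by $|\Lambda|^{-1}$, and the sphere remains outer trapped. A globally hyperbolic spacetime satisfying the null energy condition is null geodesically incomplete if a Cauchy surface contains a closed outer trapped surface with noncompact exterior. This is Penrose's theorem in the form given in \cite[\S7]{AMS}.
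\end{proof}

\begin{thebibliography}{SKMHH}
\bibitem[AMS08]{AMS} L. Andersson, M. Mars and W. Simon. Stability of marginally outer trapped surfaces and existence of marginally outer trapped tubes. \textit{Adv. Theor. Math. Phys.} 12 (2008), 853.
\bibitem[BCDM26]{BCDM} J. Ben Achour, A. Cisterna, A. D\'iaz and K. M\"uller. Magnetized dynamical black holes. arXiv:2601.08628.
\bibitem[Bon54]{Bo} W. B. Bonnor. Static magnetic fields in general relativity. \textit{Proc. Phys. Soc. A} 67 (1954), 225.
\bibitem[CF53]{CF} S. Chandrasekhar and E. Fermi. Problems of gravitational stability in the presence of a magnetic field. \textit{Astrophys. J.} 118 (1953), 116.
\bibitem[Cha83]{Ch} S. Chandrasekhar. \textit{The Mathematical Theory of Black Holes.} Oxford University Press, 1983.
\bibitem[Ern68]{Er68} F. J. Ernst. New formulation of the axially symmetric gravitational field problem II. \textit{Phys. Rev.} 168 (1968), 1415.
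\bibitem[Ern76]{Er76} F. J. Ernst. Black holes in a magnetic universe. \textit{J. Math. Phys.} 17 (1976), 54.
\bibitem[Ger71]{Ge} R. Geroch. A method for generating solutions of Einstein's equations. \textit{J. Math. Phys.} 12 (1971), 918.
\bibitem[GHP73]{GHP} R. Geroch, A. Held and R. Penrose. A space-time calculus based on pairs of null directions. \textit{J. Math. Phys.} 14 (1973), 874.
\bibitem[GL93]{GL} R. Gregory and R. Laflamme. Black strings and $p$-branes are unstable. \textit{Phys. Rev. Lett.} 70 (1993), 2837.
\bibitem[GM92]{GM92} D. Garfinkle and M. A. Melvin. Traveling waves on a magnetic universe. \textit{Phys. Rev. D} 45 (1992), 1188.
\bibitem[GM94]{GM94} D. Garfinkle and M. A. Melvin. Generalized magnetic universe solutions. \textit{Phys. Rev. D} 50 (1994), 3859.
\bibitem[Har68]{Ha} B. K. Harrison. New solutions of the Einstein--Maxwell equations from old. \textit{J. Math. Phys.} 9 (1968), 1744.
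\bibitem[LR10]{LR} H. Lindblad and I. Rodnianski. The global stability of Minkowski space-time in harmonic gauge. \textit{Ann. of Math.} 171 (2010), 1401.
\bibitem[Mel64]{Me64} M. A. Melvin. Pure magnetic and electric geons. \textit{Phys. Lett.} 8 (1964), 65.
\bibitem[Mel65]{Me65} M. A. Melvin. Dynamics of cylindrical electromagnetic universes. \textit{Phys. Rev.} 139 (1965), B225.
\bibitem[MW66]{MW} M. A. Melvin and J. S. Wallingford. Orbits in a magnetic universe. \textit{J. Math. Phys.} 7 (1966), 333.
\bibitem[PR84]{PR} R. Penrose and W. Rindler. \textit{Spinors and Space-Time,} Volume 1. Cambridge University Press, 1984.
\bibitem[SKMHH]{SKMHH} H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and E. Herlt. \textit{Exact Solutions of Einstein's Field Equations,} second edition. Cambridge University Press, 2003.
\bibitem[Spe14]{Sp} J. Speck. The global stability of the Minkowski spacetime solution to the Einstein-nonlinear system in wave coordinates. \textit{Anal. PDE} 7 (2014), 771.
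\bibitem[Teu73]{Te} S. A. Teukolsky. Perturbations of a rotating black hole I. \textit{Astrophys. J.} 185 (1973), 635.
\bibitem[TH11]{TH} T. Tahamtan and M. Halilsoy. Stable magnetic universes revisited. arXiv:1104.3401.
\bibitem[Tho65]{Th} K. S. Thorne. Absolute stability of Melvin's magnetic universe. \textit{Phys. Rev.} 139 (1965), B244.
\bibitem[Zip00]{Zi} N. Zipser. \textit{The global nonlinear stability of the trivial solution of the Einstein--Maxwell equations.} PhD thesis, Harvard University, 2000.
\end{thebibliography}

\end{document}
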